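\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Natural occupation numbers of Coulomb systems]{Non-vanishing of natural occupation numbers for Coulomb systems with a three-particle contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

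\begin{abstract}
In this paper, we study whether a natural occupation number of a Coulomb system can be zero. We consider bound states of
\[
H_N(v,\lambda)=\sum_{j=1}^N\bigl(-\Delta_j+v(x_j)\bigr)+\sum_{i<j}\frac{\lambda}{|x_i-x_j|},\qquad x_j\in\R^3,\quad N\ge3,\quad\lambda\neq0 .
\]
We prove that the one-particle density matrix is injective whenever the leading coefficient of the wave-function at three-particle collisions is not identically zero. Some such condition is necessary. We verify it for every bosonic ground state, for the ground states of all but finitely many ions in each isoelectronic sequence, and for every electronic eigenfunction of non-maximal spin in a generic trap, outside a countable set of couplings. Lastly, we show without any such condition that no electronic occupation number equals one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

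This paper addresses the question of which one-particle states are occupied in a bound state of particles with Coulomb interaction.

\subsection{Motivation}
The eigenfunctions of the one-particle density matrix $\gamma$ of a wave-function are its \emph{natural orbitals}, and the eigenvalues are its \emph{natural occupation numbers} \cite{Low55,Col63}. They are the variables of density matrix functional theory, the extension of density functional theory to non-local potentials \cite{Gil75}. For electrons the occupation numbers lie in $[0,1]$, and without interaction both end points occur. With Coulomb interaction, one is led to two questions.
\begin{enumerate}
\item (Empty orbitals) Can an occupation number be zero? If not, the occupied natural orbitals form a basis of the one-particle space.
\item (Full orbitals) Can an electronic occupation number be one?
\end{enumerate}
If $\gamma f=0$, then a ground state does not react to the potential $t|f\rangle\langle f|$ for any $t>0$, so that the non-local Hohenberg-Kohn theorem fails. Occupation numbers at the end points also turn the Euler-Lagrange equations of the theory into inequalities. The first question further enters the discussion of the extended Koopmans theorem \cite{MPL75}. We refer to \cite{GL13} for an account.

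It is usually expected that the Coulomb cusp prevents empty orbitals. Friesecke \cite{Fri03} proved that $\gamma$ has infinite rank for atoms and molecules, see also \cite{Lew04}. Sobolev \cite{Sob22} obtained the $k^{-8/3}$ asymptotics of its $k$-th eigenvalue. These results count positive eigenvalues, which accumulate at zero, and they do not exclude a kernel. For two electrons, empty orbitals are discussed in \cite{CP06}. Giesbertz and van Leeuwen \cite{GL13} excluded them for certain two-electron wave-functions of product form, including that of the harmonically confined pair. We are not aware of any Coulomb system of three or more particles for which $\gamma$ was known to be injective.

Our starting point is Carvalho Corso's proof of the Hohenberg-Kohn theorem for distributional potentials in one dimension \cite[Section 5]{Cor25}. There, too, a rough one-body object is invisible to the wave-function and must be shown to vanish. His idea is to divide by a non-vanishing density and obtain an equation $f+Kf=0$ in which $K$ improves regularity. The object is then regular enough for a pointwise argument. We apply this idea to the kernel of $\gamma$. The pointwise argument that has to follow is the new part of this paper.

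\subsection{Main contributions}
Our results are the following.
\begin{enumerate}
\item For $N\ge3$, we prove that no occupation number vanishes if the \emph{three-particle contact} of the wave-function is non-zero at a single point. We also show that this hypothesis cannot simply be dropped.
\item We verify the hypothesis for all bosonic ground states, for atomic ions of large nuclear charge with any $N\ge3$, and for generic trapped electrons.
\item We prove that no occupation number of an interacting electronic bound state equals one.
\end{enumerate}
This answers the second question completely, and the first one for the systems just listed. We do not verify the hypothesis for a prescribed neutral atom or molecule, and our answer to the first question does not cover $N=2$.

\section{Results}
We now give precise statements, followed by a description of the proofs.

\subsection{Notation}
We call a potential \emph{admissible} if
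\[
v(x)=-\sum_{k=1}^{n_0}\frac{Z_k}{|x-R_k|}+v_0(x),
\]
where $n_0\ge0$, $Z_k\in\R$, and $v_0:\R^3\to\R$ is real-analytic and bounded below, with each derivative polynomially bounded. We call $v$ a \emph{trap} if moreover $v_0\to+\infty$ at infinity. We set $h=-\Delta+v$ and $r_{ij}=|x_i-x_j|$.

The operator $H_N(v,\lambda)$ is defined by its quadratic form. For \emph{electrons}, it acts on antisymmetric functions of $\bx_j=(x_j,\sigma_j)\in\R^3\times\{\up,\dn\}$, and $\int\dd\bx$ includes the sum over spin. For \emph{bosons}, it acts on symmetric functions without spin. A \emph{bound state} is a normalized eigenfunction $\Psi$ whose eigenvalue $E$ lies below the essential spectrum. Bound states are continuous, decay faster than any power, and are real-analytic away from collisions \cite{Kat57,Agm82,Sim82}.

The density matrix $\gamma_\Psi$ is given by
\[
\langle f,\gamma_\Psi f\rangle=N\Bigl\|\int\overline{f(\bx)}\,\Psi(\bx,\cdot)\dd\bx\Bigr\|_{L^2}^2 .
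\]
Hence $f\in\ker\gamma_\Psi$ if and only if
\begin{equation}\label{eq:ker}
\int\overline{f(\bx_j)}\,\Psi(\bx_1,\dots,\bx_N)\dd\bx_j=0\quad\text{for one, and then every, }j.
\end{equation}

Let $\Omega$ be the connected open set of all $(y,z)$, with $z=(x_4,\dots,x_N)$, such that $y,x_4,\dots,x_N$ are distinct and none of them is a nucleus. The spins of the particles $4,\dots,N$ are left implicit.

\begin{definition}[Three-particle contact]
For $(y,z)\in\Omega$, we set
\[
\cC_\Psi(y,z)=\Psi(y,y,y,z)\quad\text{(bosons)},\qquad
\cC_\Psi^\sigma(y,z)=\nabla_x\Psi(y\up,y\dn,x\sigma,z)\big|_{x=y}\quad\text{(electrons)}.
\]
\end{definition}
An electronic wave-function vanishes when three positions coincide, so in both cases $\cC_\Psi$ is the lowest coefficient allowed by the statistics. The gradient exists by Lemma~\ref{lem:triple}.

\subsection{Main results (1) - Absence of empty orbitals}

\begin{theorem}[Non-vanishing of the occupation numbers]\label{thm:main}
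Let $v$ be admissible, $N\ge3$ and $\lambda\ne0$. Let $\Psi$ be a bound state of $H_N(v,\lambda)$, for electrons or bosons, with $\cC_\Psi\not\equiv0$. Then $\ker\gamma_\Psi=\{0\}$.
\end{theorem}

\begin{proposition}[Counter example without contact]\label{prop:counter}
Let $N=3$, $\lambda\in\R$, and let $v$ be a radial trap. Then there are bosonic bound states, and electronic bound states of spin $1/2$, for which $\ker\gamma_\Psi$ contains every radial function in $L^2$.
\end{proposition}

\begin{remark}[Non-local potentials]
Suppose that Theorem~\ref{thm:main} applies to all ground states. Then adding any bounded one-body operator $A\ge0$, $A\neq0$, strictly raises the ground-state energy. Indeed, otherwise some ground state would satisfy $\operatorname{Tr}A\gamma_\Psi=0$.
\end{remark}

\subsection{Main results (2) - Systems with non-vanishing contact}

\begin{theorem}[Bosons]\label{thm:bosons}
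Let $v$ be admissible, $N\ge3$ and $\lambda\ne0$. If the bosonic operator $H_N(v,\lambda)$ has a ground state $\Psi$ below its essential spectrum, then $\ker\gamma_\Psi=\{0\}$.
\end{theorem}

\begin{theorem}[Weak coupling and isoelectronic sequences]\label{thm:weak}
Let $v$ be admissible and $N\ge3$, and suppose that the electronic operator $H_N(v,0)$ has a ground state below its essential spectrum. Then there is $\lambda_0>0$ such that $\ker\gamma_\Psi=\{0\}$ for every ground state $\Psi$ of $H_N(v,\lambda)$ with $0<|\lambda|<\lambda_0$.

In particular, there is $Z_0(N)$ such that no ground state of the $N$-electron ion $H_N(-Z/|x|,1)$ with $Z>Z_0(N)$ has a vanishing occupation number.
\end{theorem}

For arbitrary coupling we have a generic result. We call a trap \emph{non-resonant} if the eigenvalues of $h$, listed with multiplicity, are linearly independent over $\mathbb Q$. Let $\cU$ be the Banach space of bounded holomorphic functions on $\{x\in\C^3:|\operatorname{Im}x|<1\}$ that are real on $\R^3$. An electronic state has \emph{maximal spin} if it is symmetric in the spin variables.

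\begin{theorem}[Generic traps]\label{thm:generic}
Let $v$ be a trap and $N\geq3$.
\begin{enumerate}
\item[(i)] If $v$ is non-resonant, then for all but countably many $\lambda\in\R$, every electronic eigenfunction $\Psi$ of $H_N(v,\lambda)$ that is not of maximal spin satisfies $\ker\gamma_\Psi=\{0\}$.
\item[(ii)] The trap $v+u$ is non-resonant for all $u$ in a dense $G_\delta$ subset of $\cU$.
\end{enumerate}
\end{theorem}

Some restriction on the spin is needed, since a state with all spins up leaves every spin-down orbital empty.

\subsection{Main results (3) - Absence of full orbitals}

\begin{theorem}[No occupation number equals one]\label{thm:one}
Let $v$ be admissible, $N\ge2$ and $\lambda\ne0$. Then $\|\gamma_\Psi\|<1$ for every electronic bound state $\Psi$ of $H_N(v,\lambda)$.
\end{theorem}

\subsection{Key steps of the proofs}
Let $f\in\ker\gamma_\Psi$. The proof of Theorem~\ref{thm:main} has three steps.

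First, because of the cusp, \eqref{eq:ker} is locally an elliptic equation of order $-4$ for $f$. We differentiate four times and divide by the value of $\Psi$ at a pair collision. As in \cite{Cor25}, this expresses $f$ through a regularity improving operator applied to $f$. Hence $f$ is smooth where the contact is non-zero.

Second, we take $j=3$ in \eqref{eq:ker} and let $x_1$ and $x_2$ approach a point $y$. Most of the integral expands in integer powers of $r_{12}$. However, the region where $x_3$ is also close to $y$ produces a logarithm. Its coefficient is the product of $\lambda^3$, $\overline{f(y)}$, $\cC_\Psi(y,z)$ and a universal constant, and no other region contributes a logarithm at that order. We isolate this term with a test function that annihilates integer powers.

Third, we compute the constant. It is a non-zero multiple of $2\pi-3\sqrt3$ for bosons and of $10\pi-27\sqrt3$ for electrons. Thus $f(y)=0$ wherever the contact is non-zero, and by analyticity of the contact this is almost everywhere.

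\subsection{Outline of the paper}
Section~\ref{sec:background} collects the local expansions that we need. Theorem~\ref{thm:main} and Proposition~\ref{prop:counter} are proved in Section~\ref{sec:main}, Theorems~\ref{thm:bosons}--\ref{thm:generic} in Section~\ref{sec:contact}, and Theorem~\ref{thm:one} in Section~\ref{sec:one}. Section~\ref{sec:conclusion} lists what remains open.

\section{Mathematical background on Coulomb singularities}\label{sec:background}

Expansions of the kind below go back to Kato \cite{Kat57} and Fock \cite{Foc54}. Sharper results on simple collisions and on the first logarithm are due to Fournais, M.~and T.~Hoffmann-Ostenhof and S\o rensen \cite{FHHS05,FHHS09}. We prove the versions that we use.

\subsection{Local estimates}
We shall meet collisions of one pair, of two disjoint pairs, and of three particles, where one member of a pair may be a nucleus. Near such a collision there are orthonormal coordinates $(\xi,\zeta)$, with $\xi\in\R^n$ and $n\in\{3,6\}$, in which each spin component solves $L\Psi=0$. Here
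\[
L=-\Delta_\xi-\Delta_\zeta+U(\xi)+V(\xi,\zeta),\qquad U(\xi)=\sum_i\frac{g_i}{|\pi_i\xi|},
\]
$V$ is smooth, and the $\pi_i$ are orthogonal projections of rank three. We allow complex $g_i$ and $V$, and we set $\bar U=\sum_i|\pi_i\xi|^{-1}$.

We write $R=\cO(\nu)$ if $|\partial_\zeta^\alpha R|\le C_\alpha|\xi|^\nu$ for all $\alpha$, and $R=\cO_*(\nu)$ if $|\partial_\zeta^\alpha R|\le C_\alpha\bar U|\xi|^\nu$ for all $\alpha$. Thus $\cO(\nu-1)$ and $U\cO(\nu)$ are both $\cO_*(\nu)$. All statements hold in a ball that may shrink finitely many times. Polynomials in $\xi$ have coefficients that are smooth in $\zeta$.

\begin{lemma}[Gain of one order]\label{lem:step}
Let $R\in H^1$ satisfy $LR=\cO_*(0)$.
\begin{enumerate}
\item[(i)] $R=\cO(0)$, and all $\partial_\zeta^\alpha R$ are continuous.
\item[(ii)] If $R=\cO(k-\frac14)$ and $LR=\cO_*(k-\frac14)$ for an integer $k\ge0$, then $R=Q+\cO(k+\frac34)$, where $Q$ is a homogeneous harmonic polynomial of degree $k$ in $\xi$.
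\end{enumerate}
Each constant in the conclusions is bounded linearly by $\|R\|_{L^2}$ and finitely many constants in the hypotheses. The bound is uniform as long as the $g_i$ and finitely many derivatives of $V$ are bounded.
\end{lemma}

\begin{proof}
Difference quotients in $\zeta$ commute with $U$. By the Caccioppoli and Hardy inequalities, all $\partial^\alpha_\zeta R$ lie in $H^1_{\rm loc}$. Each solves an equation of the same form, with a source that involves lower derivatives. Since $\bar U$ is in the Kato class, (i) follows by induction from Kato's inequality and the subsolution estimate \cite[Section C.1]{Sim82}.

For (ii) we use the method of Bers \cite{Ber55}. The equation gives $\Delta_\xi R=\cO_*(k-\frac14)$. Let $\Gamma_k(\xi,\xi')$ be the Newton kernel on $\R^n$ minus its Taylor polynomial of degree $k$ at $\xi=0$. For fixed $\zeta$, let $R'$ be the integral of $\Gamma_k(\xi,\xi')\Delta_\xi R(\xi')$ over the ball. We have
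\[
\int_{|\xi'|<t}\bar U(\xi')|\xi-\xi'|^{2-n}\dd\xi'\le Ct,
\qquad |\Gamma_k|\le C|\xi|^{k+1}|\xi'|^{1-n-k}\quad\text{for }|\xi'|>2|\xi|.
\]
Splitting the integral at $|\xi'|=2|\xi|$ gives $|R'|\le C|\xi|^{k+3/4}$. The function $R-R'$ is harmonic, and its Taylor terms of degree less than $k$ vanish. Let $Q$ be its term of degree $k$. The construction is linear and independent of $\zeta$, so it applies to all $\zeta$-derivatives.
\end{proof}

\subsection{One pair}
Let $\cP=\C[r]+|r|\C[r]$, where $r\in\R^3$, and let $\cP_k$ be its part of degree $k$. The space $\cP$ is spanned by the functions $|r|^jY_\ell$ with $j\ge0$, where $Y_\ell$ is a homogeneous harmonic polynomial of degree $\ell$. Moreover,
\begin{equation}\label{eq:lap}
\Delta(|r|^jY_\ell)=j(j+2\ell+1)|r|^{j-2}Y_\ell .
\end{equation}
Hence $\Delta$ maps $\cP_k$ onto $|r|^{-1}\cP_{k-1}$. We write $\Delta^{-1}$ for the right inverse given by \eqref{eq:lap}.

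\begin{lemma}[Expansion at a simple collision]\label{lem:pair}
Let $n=3$, $\Psi\in H^1$ and $L\Psi\in C^\infty+|\xi|^{-1}C^\infty$. For every $M\geq1$, we have $\Psi=\sum_{k<M}\Psi_k+\cO(M)$, where $\Psi_k\in\cP_k$ depends smoothly on $\zeta$ and the remainder is of class $C^{M-1}$. The constants are uniform as in Lemma~\ref{lem:step}.
\end{lemma}

\begin{proof}
Suppose that $R=\Psi-\sum_{j<k}\Psi_j$ is $\cO(k-\frac14)$ and that $LR=S+\cO_*(k)$ with $S\in|\xi|^{-1}\cP_{k-1}$. This holds for $k=0$ with $S=0$. Apply Lemma~\ref{lem:step} to $R+\Delta^{-1}S$ and put $\Psi_k=Q-\Delta^{-1}S$. By Taylor's formula, the hypothesis then holds for $k+1$. Stopping after $k=M$ gives the expansion. Interior estimates on balls of radius $|\xi|/2$ bound the derivatives of order $j$ of the remainder by $C|\xi|^{M-j}$.
\end{proof}

\subsection{Two pairs}
From now on, $d=0$ for bosons and $d=1$ for electrons.

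\begin{lemma}[Expansion at a double collision]\label{lem:double}
Let $\xi=(r,r')$ and $U=g/|r|+g'/|r'|$, and let $V$ be even in $r$. If $\Phi\in H^1$ solves $L\Phi=0$ and has parity $(-1)^d$ in $r$, then
\[
\Phi=\Phi'+\cO(d+\tfrac{19}4),
\]
where $\Phi'\in\cP\otimes\cP$ has coefficients that are smooth in $\zeta$.
\end{lemma}

\begin{proof}
Write $L=L_1+L_2+V_1$, where
\[
L_1=-\Delta_r+\frac g{|r|},\qquad L_2=-\Delta_{r'}+\frac{g'}{|r'|}-\Delta_\zeta+V(0,r',\zeta).
\]
As $V$ is even in $r$, we have $V_1=V_2+\cO(3)$ with $V_2$ a quadratic form in $r$.

We first solve the separated equation in formal series with terms in the spaces $\cP_k$. By \eqref{eq:lap} and recursion on the degree, $L_2$ has a formal right inverse $G$ with leading part $-\Delta_{r'}^{-1}$. For a harmonic polynomial $Y(r')$ with coefficients depending on $\zeta$, set
\[
T_2\bigl((-\Delta^{-1}_{r'})^{j}Y\bigr)=G^j(Y-GL_2Y),\qquad j\ge0 .
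\]
This defines $T_2$ on all polynomials. It is the identity up to terms of higher degree, and $L_2T_2=-T_2\Delta_{r'}$. Define $T_1$ in the same way for $L_1$. If $Q$ is homogeneous and harmonic in $\xi$, then $(T_1\otimes T_2)Q$ is a formal solution of $(L_1+L_2)\Phi=0$ with leading term $Q$. Its truncation $\tilde Q$ after degree $d+4$ lies in $\cP\otimes\cP$ and satisfies $(L_1+L_2)\tilde Q=\cO_*(d+4)$.

By Lemma~\ref{lem:step} and parity, $\Phi=Q_d+\cO(d+\frac34)$. Therefore
\[
(L_1+L_2)\Phi=-V_2Q_d+\cO(d+\tfrac{11}4)=\cO_*(d+3).
\]
Applying Lemma~\ref{lem:step} repeatedly to $L_1+L_2$, we find harmonic polynomials $Q_k$ such that
\[
R=\Phi-\sum_{k=d}^{d+3}\tilde Q_k=\cO(d+\tfrac{15}4).
\]
Choose a homogeneous polynomial $q$ of degree $d+4$ with $\Delta_\xi q=V_2Q_d$. Then $(L_1+L_2)(R-q)=\cO_*(d+\frac{15}4)$, and one more application of the lemma finishes the proof.
\end{proof}

\subsection{Three particles}
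At a collision of the particles $1,2,3$, the variable $\xi\in\R^6$ consists of their relative coordinates. Then $U=\lambda W$ with $W=\sum_{i<j\le3}r_{ij}^{-1}$, and $\Delta_\xi$ acts as $\Delta_1+\Delta_2+\Delta_3$. Let $\tau$ be the exchange of the positions $x_1$ and $x_2$.

For a homogeneous polynomial $Q(\xi)$, there are homogeneous polynomials $Q_{ij}$ of the same degree such that
\[
\psi_1[Q]=\sum_{i<j\le3}r_{ij}Q_{ij}\quad\text{solves}\quad\Delta_\xi\psi_1[Q]=WQ .
\]
Indeed, for each pair, \eqref{eq:lap} inverts the Laplacian in the pair variable, and the Laplacian in the other three variables is nilpotent on polynomials.

The homogeneous polynomials of degree $d$ with $P\circ\tau=(-1)^dP$ are
\begin{equation}\label{eq:P}
P=c\in\C\quad(d=0),\qquad P=c\cdot(x_1-x_2),\ c\in\C^3\quad(d=1).
\end{equation}
For these, with $(\kappa_1,\kappa_2,\kappa_3)=(1,-1,0)$ and the second term omitted if $d=0$, a direct computation gives
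\begin{equation}\label{eq:psi1}
\psi_1[P]=\sum_{i<j\le3}r_{ij}\Bigl(\frac P4-\frac{\kappa_i-\kappa_j}{16}\,c\cdot(x_i-x_j)\Bigr).
\end{equation}
We also fix a continuous solution $\psi_2[P]$ of
\begin{equation}\label{eq:psi2}
\Delta_\xi\psi_2[P]=W\psi_1[P]
\end{equation}
that is linear in $P$ and has parity $(-1)^d$ under $\tau$. We take it to be a homogeneous function of degree $d+2$ plus $\log|\xi|$ times a homogeneous harmonic polynomial of degree $d+2$. It exists by the Fredholm alternative on $S^5$. It is continuous because the source lies in $L^p(S^5)$ for $p<3$, and $W^{2,p}(S^5)\subset C(S^5)$ for $p>5/2$.

\begin{lemma}[Expansion at a triple collision]\label{lem:triple}
Every $H^1$ solution of $L\Phi=0$ satisfies
\begin{equation}\label{eq:first}
\Phi=Q_0+\lambda\psi_1[Q_0]+Q_1+\cO(\tfrac74),
\end{equation}
with $Q_k$ homogeneous of degree $k$ and constants bounded by $C\|\Phi\|_{L^2}$. If $\Phi\circ\tau=(-1)^d\Phi$, then
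\begin{equation}\label{eq:second}
\Phi=P+\lambda\psi_1[P]+\lambda^2\psi_2[P]+Q+\sum_{i<j\le3}r_{ij}Q_{ij}+\cO(d+\tfrac{11}4).
\end{equation}
Here $P$ is as in \eqref{eq:P}, the polynomial $Q$ has only terms of degree $d+1$ and $d+2$, and the $Q_{ij}$ are homogeneous polynomials of degree $d+1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} to $\Phi$, and then to $\Phi-Q_0-\lambda\psi_1[Q_0]$. This gives \eqref{eq:first}. Under the symmetry assumption, the same argument gives $\Phi=P+\lambda\psi_1[P]+Q_{d+1}+\cO(d+\frac74)$. From this remainder we subtract $\lambda^2\psi_2[P]+\lambda\psi_1[Q_{d+1}]+q$, where $q$ is a homogeneous polynomial with $\Delta_\xi q=(-\Delta_\zeta+V(0,\zeta))P$. The result $R$ satisfies $R=\cO(d+\frac74)$ and $LR=\cO_*(d+\frac74)$. Lemma~\ref{lem:step} now gives \eqref{eq:second}.
\end{proof}

For bosons, the contact is $Q_0$. For electrons, $Q_0=0$ and the contact is a coefficient of $Q_1$.

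\begin{lemma}[Regularity of the contact]\label{lem:analytic}
The contact of a bound state is real-analytic on $\Omega$. For fixed $(y,z)$, it depends continuously on $(\Psi,\lambda,E)\in L^2\times\R^2$ among bound states, and it is real-analytic in $\lambda$ along analytic branches of eigenfunctions.
\end{lemma}

\begin{proof}
Average \eqref{eq:first} against bump functions of width $t$. Taking them odd in $\xi$ and dividing by $t$ picks out $Q_1$. Thus $Q_0$ and $Q_1$, at a given $\zeta$, are limits as $t\to0$ of bounded linear functionals on $L^2$. The convergence is uniform over bounded families of solutions with bounded coefficients. Hence continuous or holomorphic $L^2$-valued families of solutions have continuous or holomorphic contacts. This proves the claims about $\lambda$.

For analyticity in $\zeta$, we use Hunziker's distortion \cite{Hun86,Jec10}. Let $B$ be a small ball around the collision point, and let $\chi\in C_c^\infty(B)$ equal one near its centre. For small real $\theta$, the function $\Psi_\theta(\xi,\zeta)=\Psi(\xi,\zeta+\chi\theta)$ has the same boundary values as $\Psi$. The change of variables leaves $U$ unchanged. Therefore $\Psi_\theta$ solves a divergence form equation whose sesquilinear form is holomorphic in $\theta$ and coercive on $H_0^1(B)$. So $\Psi_\theta$ extends holomorphically to small complex $\theta$. Where $\chi=1$, it solves the original equation with potential $V(\xi,\zeta+\theta)$, and the first paragraph applies.
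\end{proof}

\section{Absence of empty orbitals}\label{sec:main}

In this section, $\Psi$ is a bound state with $N\ge3$ and $\lambda\ne0$, and $f\in\ker\gamma_\Psi$.

\subsection{Regularity of an empty orbital}
The next lemma is our version of the argument in \cite[Section 5]{Cor25}. That the cusp acts as an operator of order $-4$ also underlies \cite{Sob22}.

\begin{lemma}[Regularity improving identity]\label{lem:reg}
If $\cC_\Psi(y_0,z_0)\ne0$, then $f$ is smooth near $y_0$.
\end{lemma}

\begin{proof}
By the definition of the contact, there is a configuration $w=(\bx,z_0)$ of $N-2$ particles, with $x\ne y_0$ close to $y_0$, such that $\Psi(y_0\up,y_0\dn,w)\neq0$. For bosons we omit the spins. Define the matrix kernel
\[
k(y,x)_{\sigma'\sigma}=\Psi(x\sigma,y\sigma',w).
\]
By continuity and decay, \eqref{eq:ker} gives $\int k(y,x)\overline{f(x)}\dd x=0$ for every $y$. For electrons, $k(y,y)$ is an antisymmetric $2\times2$ matrix. In both cases it is therefore invertible for $y$ in a small ball $B$ around $y_0$.

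Let $y\in B$. If $x\notin2B$, then $y$ belongs to the variables $\zeta$ at any collision of $x$. Lemma~\ref{lem:step}(i) and the decay of $\Psi$ show that this part of the integral is smooth in $y$. For $x\in 3B$ and any $m$, Lemma~\ref{lem:pair} gives
\[
k(y,x)=|x-y|\,k_1(y,x)+k_2(y,x),\qquad k_1\in C^\infty,\quad k_2\in C^{m+4},\quad k_1(y,y)=\tfrac\lambda4k(y,y).
\]
Apply $\Delta_y^2$ to the integral, use $\Delta^2|x|=-8\pi\delta$, and multiply by $k(y,y)^{-1}$. We obtain
\[
\bar f+K\bar f\in C^m(B),
\]
where $K$ is a pseudodifferential operator of order $-1$ with compactly supported kernel. Thus $f\in H^s_{\rm loc}(B)$ implies $f\in H^{s+1}_{\rm loc}(B)$ whenever $s+1\le m$. As $m$ is arbitrary, $f$ is smooth in $B$.
\end{proof}

\subsection{A test function that detects logarithms}
We use the coordinates
\[
x_1=y,\qquad x_2=y+a,\qquad x_3=y+b,
\]
in which $\tau(a,b)=(-a,b-a)$. Fix $M=1000$ and a unit vector $e\in\R^3$. Choose $\vartheta\in C_c^\infty((1,2))$ such that
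\[
\int\vartheta(t)t^j\dd t=0\quad(0\le j\le M+3),\qquad\int\vartheta(t)t^{2d+6}\log t\dd t\ne0,
\]
and set $\Theta(a)=\vartheta(|a|)(e\cdot a)^d$. Then $\Theta$ annihilates all homogeneous functions of integer degree between $-2$ and $M$. Consequently, each of
\begin{equation}\label{eq:profiles}
\Theta,\qquad\partial_j\Theta,\qquad\Delta\Theta,\qquad\Theta/|a|
\end{equation}
annihilates $\cP_k$ for $k\le M$.

\begin{lemma}[Cancellation at simple collisions]\label{lem:cancel}
Let $\Phi$ be a spin component of $\Psi$, possibly composed with $\tau$, and let $\Theta'$ be one of the functions \eqref{eq:profiles}. Let $0<\epsilon\le\delta\le1$. Suppose that in the configuration $X=(y,y,x_3,z)$ all distances other than $r_{12}$, including those to the nuclei, are at least $\delta$. If $|\partial^\alpha\phi(a)|\le\delta^{-|\alpha|}$ for $|a|\le2\epsilon$ and $|\alpha|\le M$, then
\[
\Bigl|\int\Theta'(a)\,\phi(\epsilon a)\,\Phi(y,y+\epsilon a,x_3,z)\dd a\Bigr|\le C(\epsilon/\delta)^M(1+|X|)^{-2}.
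\]
\end{lemma}

\begin{proof}
Rescale the equation around $X$ by $\delta'=c\delta(1+|X|)^{-m}$. For suitable $c$ and $m$, as many derivatives of the rescaled coefficients as we need are bounded uniformly. If $\epsilon\le c\delta'$, apply Lemma~\ref{lem:pair} and expand all smooth factors in $a$. The terms of degree less than $M$ are annihilated. So the integral is at most $C(\epsilon/\delta')^M$ times the supremum of $|\Phi|$ near $X$. For $\epsilon>c\delta'$ this bound is trivial. The decay of $\Phi$ absorbs the powers of $1+|X|$.
\end{proof}

Call a locally integrable function $u(a,b)$ \emph{tame} if, for large $|b|$ and $1\le|a|\le2$,
\[
u=\sum_{0\le k<M}u_k+O(|b|^{5-M}),\qquad|u_k|\le C|b|^{5-k},
\]
with $u_k$ homogeneous of degree $k$ in $a$. Each explicit term of \eqref{eq:second} is tame, and remains so after multiplication by $r_{13}^{-1}$ or $r_{23}^{-1}$. For $\psi_2$, this follows from Lemma~\ref{lem:pair} at $|b|=1$ and scaling. For tame $u$, we define
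\[
\Lambda(u)=\int_{\R^3}\Bigl(\int_{\R^3}\Theta(a)u(a,b)\dd a\Bigr)\dd b .
\]
The inner integral is $O(|b|^{5-M})$ at infinity, so the outer one converges.

\begin{lemma}[Properties of $\Lambda$]\label{lem:Lambda}
Let $u$ and $u\circ\tau$ be tame.
\begin{enumerate}
\item[(i)] $\Lambda(u\circ\tau)=(-1)^d\Lambda(u)$.
\item[(ii)] If $u(-a,-b)=(-1)^{d+1}u(a,b)$, then $\Lambda(u)=0$.
\item[(iii)] If $u$ is a polynomial of degree at most $3$, or such a polynomial times one of $r_{12}$, $r_{13}^{\pm1}$, $r_{23}^{\pm1}$, then $\Lambda(u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ equal one near the origin. Then $\Lambda(u)$ is the limit of $\iint\Theta(a)\chi(b/T)u$ as $T\to\infty$. Replacing $\chi(b/T)$ by $\chi((b-a)/T)$ changes this integral by $O(T^{8-M})$, as one sees by expanding the cutoff in $a$ on $|b|\sim T$. The substitution $\tau$ now gives (i), and $(a,b)\mapsto(-a,-b)$ gives (ii). In (iii), the inner integral vanishes for each $b$ unless the factor is $r_{23}^{\pm1}$. That case reduces to $r_{13}^{\pm1}$ by (i).
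\end{proof}

\subsection{The three-particle constant}
For $d=0$, we read $e\cdot c$ as $c$.

\begin{lemma}[Non-vanishing of the constant]\label{lem:constant}
For $P$ as in \eqref{eq:P}, we have $\Lambda(\psi_2[P]/r_{13})=\Gamma_d\,e\cdot c$ with $\Gamma_d\ne0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Fourier transform.} Let $p$ and $k$ be dual to $a$ and $b$. Set
\[
k_1=-p-k,\quad k_2=p,\quad k_3=k,\qquad X_j=|k_j|^2,\qquad D=X_1+X_2+X_3 .
\]
Then $-\Delta_\xi$ has symbol $D$. For $\{l,m,n\}=\{1,2,3\}$, the transform of $u_1(x_l-x_n)u_2(x_m-x_n)$ is $\hat u_1(k_l)\hat u_2(k_m)$. We define $|k|^{-2n}$ by analytic continuation in $n$. For integers $n\ge1$, it is the transform of
\begin{equation}\label{eq:riesz}
\frac{(-1)^{n-1}|x|^{2n-3}}{4\pi(2n-2)!}.
\end{equation}

By \eqref{eq:psi1}, $W\psi_1[P]$ is a polynomial plus the sum over ordered pairs $l\ne m$ of
\[
\frac{c\,r_{ln}}{4\,r_{mn}}\quad(d=0),\qquad
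\frac{r_{ln}}{r_{mn}}\Bigl(\frac{2\kappa_l-\kappa_m}{16}\,c\cdot(x_l-x_n)+\frac{\kappa_m}4\,c\cdot(x_m-x_n)\Bigr)\quad(d=1).
\]
The transforms of these sums are $-8\pi^2c\,S_0$ and $8\pi^2iS_1$, respectively, where
\[
S_0=\sum_{l\ne m}\frac1{X_l^2X_m},\qquad
S_1=\sum_{l\ne m}(c\cdot k_l)\Bigl(\frac{2\kappa_l-\kappa_m}{X_l^3X_m}+\frac{2\kappa_l}{X_l^2X_m^2}\Bigr).
\]

\emph{Step 2: Reduction to a three-dimensional integral.} By dominated convergence, $\Lambda(\psi_2/r_{13})$ is the limit as $\mu\downarrow0$ of
\[
\Lambda_\mu=\iint\Theta(a)\frac{e^{-\mu|b|}}{|b|}\,\psi_2\dd a\dd b .
\]
Define $\chi_\mu$ by $\hat\chi_\mu=-4\pi\hat\Theta(p)(X_3+\mu^2)^{-1}D^{-1}$. Since $\hat\Theta$ vanishes to order $M$ at $p=0$, the derivatives of $\chi_\mu$ up to order two lie in $(1+|\xi|)^{-100}L^2$. Hence \eqref{eq:psi2} gives $\Lambda_\mu=\iint\chi_\mu W\psi_1$.

We evaluate this by Parseval's identity, as a pairing between $H^{100}$ and $H^{-100}$. In this pairing $\hat\Theta$ can be approximated by functions with compact support in $p\ne0$. There the polynomial part does not contribute, and the poles $k=0$ and $k=-p$ are separated. So, up to a fixed non-zero factor, and a factor $c$ if $d=0$,
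\[
\Lambda_\mu=\int\hat\Theta(-p)\,\cJ_\mu(p)\dd p,\qquad\cJ_\mu(p)=\int\frac{S_d}{(X_3+\mu^2)D}\dd k .
\]
By partial fractions, $|k|^{-2n}(|k|^2+\mu^2)^{-1}$ is the transform of
\[
\frac{(-1)^n}{4\pi\mu^{2n}|x|}\Bigl(e^{-\mu|x|}-\sum_{j<n}\frac{(\mu|x|)^{2j}}{(2j)!}\Bigr).
\]
As a tempered distribution, it therefore equals $|k|^{-2n-2}+O(\mu)$ plus odd negative powers of $\mu$. Thus, for $|p|=1$, $\cJ_\mu$ equals $\cJ+O(\mu)$ plus such powers, where
\[
\cJ(p)=\int\frac{S_d}{X_3D}\dd k .
\]
By scaling, the error at general $p$ is $O(\mu|p|^{-8-d})$, which is integrable against $\hat\Theta$. Since $\Lambda_\mu$ converges, the negative powers cancel after integration in $p$. The limit is therefore $\int\hat\Theta(-p)\cJ(p)\dd p$.

By homogeneity and rotation covariance, $\cJ(p)=j_d\,(c\cdot p)^d|p|^{-7-2d}$ for a number $j_d$. Away from the origin, $(c\cdot p)^d|p|^{-7-2d}$ is a non-zero multiple of the transform of $(c\cdot a)^d|a|^4\log|a|$. By the choice of $\vartheta$, it only remains to prove that $j_d\ne0$.

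\emph{Step 3: Evaluation.} Let $|p|=1$, and take $c=p$ if $d=1$. We use the usual partial fraction reduction of one-loop integrals. Set
\[
[m,n]=\int\frac{\mathrm dk}{X_1^mX_3^nD}=[n,m].
\]
The Riesz composition formula, continued analytically, reads
\[
\int\frac{\mathrm dk}{X_1^mX_3^n}=\pi^{3/2}\,\frac{\Gamma(\frac32-m)\Gamma(\frac32-n)\Gamma(m+n-\frac32)}{\Gamma(m)\Gamma(n)\Gamma(3-m-n)} .
\]
Since $D=X_1+X_3+1$, it gives, for integers $m,n\geq0$,
\begin{equation}\label{eq:rec}
[m,n]+[m-1,n]+[m,n-1]=\begin{cases}\pi^3,&m=n=1,\\0,&m+n\ge3.\end{cases}
\end{equation}
Moreover, $D=2(|k+p/2|^2+3/4)$. Parseval's identity and \eqref{eq:riesz} then give
\[
[0,n]=\frac{2\pi^2(-1)^{n-1}}{(2n-2)!}\int_0^\infty\varrho^{2n-3}e^{-\sqrt3\varrho/2}\sin(\varrho/2)\dd\varrho .
\]
With $s=\sqrt3\pi^2/2$ and $t=\pi^3/3$, this formula and \eqref{eq:rec} yield
\begin{align*}
[0,1]&=t,&[0,2]&=-s,&[0,3]&=\tfrac12s,&[0,4]&=0,\\
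[1,1]&=t,&[1,2]&=s-t,&[1,3]&=t-\tfrac32s,&[1,4]&=\tfrac32s-t,\\
[2,2]&=2t-2s,&[2,3]&=\tfrac72s-3t,&[-1,4]&=-\tfrac12s.
\end{align*}
For $d=0$, we find
\[
j_0=[2,1]+[2,2]+[1,1]+[0,2]+[1,3]+[0,3]=3t-3s=\frac{\pi^2}2\bigl(2\pi-3\sqrt3\bigr).
\]
For $d=1$, we use $2p\cdot k_1=X_3-X_1-1$ and $2p\cdot k_3=X_1-X_3-1$ to write
\begin{align*}
2S_1={}&(X_3-X_1-1)\Bigl(\frac3{X_1^3}+\frac2{X_1^2}+\frac2{X_1^3X_3}+\frac2{X_1^2X_3^2}\Bigr)\\
&-2\Bigl(\frac3{X_1}+\frac2{X_1^2}+\frac2{X_3}+\frac2{X_3^2}\Bigr)+(X_1-X_3-1)\Bigl(\frac1{X_3^3}-\frac1{X_1X_3^3}\Bigr).
\end{align*}
Expanding and dividing by $X_3D$, we get
\begin{align*}
2j_1={}&3[3,0]+2[2,0]-[3,1]-9[2,1]-8[1,1]-[1,3]-2[3,2]-2[2,3]\\
&-4[0,2]-5[0,3]-2[0,4]+[-1,4]+[1,4]\\
={}&10t-18s=\frac{\pi^2}3\bigl(10\pi-27\sqrt3\bigr).
\end{align*}
Both $j_0$ and $j_1$ are non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:counter}}

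\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(y_0,z_0)\in\Omega$ with $\cC_\Psi(y_0,z_0)\ne0$. We show that $f$ vanishes near $y_0$. By Lemma~\ref{lem:reg}, we can write $\bar f=f_1+f_2$, where $f_1$ is smooth and supported in a small ball around $y_0$, and $f_2\in L^2$ vanishes near $y_0$.

Fix all spins except $\sigma_3$, and set $\Phi=\Psi+(-1)^d\Psi\circ\tau$. This function solves the Schr\"odinger equation and satisfies \eqref{eq:ker} with $j=3$. Below, all integrals include the sum over $\sigma_3$.

\emph{Step 1: A localized identity.} Let $\beta(y,z)$ be a test function supported so close to $(y_0,z_0)$ that $y$ stays away from $\operatorname{supp}f_2$ and the points $x_j$, $j\geq4$, stay away from $\operatorname{supp}f_1$. Set
\[
\phi_\epsilon=\epsilon^{-3}\Theta(a/\epsilon)\beta(y,z),\qquad\delta=\epsilon^{0.99}.
\]
Let $H'$ be the Hamiltonian of the particles other than the third, minus $E$. By \eqref{eq:ker}, $\int\Phi\,(f_1+f_2)H'\phi_\epsilon=0$. We subtract this from the Schr\"odinger equation tested against $\phi_\epsilon f_1(\bx_3)$, and obtain
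\begin{equation}\label{eq:identity}
\int\Phi\,\phi_\epsilon\bigl(\lambda f_1W_3+m\bigr)=\int\Phi\,f_2\,H'\phi_\epsilon .
\end{equation}
Here $W_3=r_{13}^{-1}+r_{23}^{-1}$, and $m=hf_1+\lambda f_1\sum_{j\ge4}r_{3j}^{-1}$ is smooth on $\operatorname{supp}\beta$.

\emph{Step 2: The right-hand side is $o(\epsilon^{d+4})$.} The function $H'\phi_\epsilon$ is a finite sum of terms $\epsilon^{-3-j}\Theta'(a/\epsilon)\beta'(a,y,z)$, with $j\le2$, $\Theta'$ from \eqref{eq:profiles}, and $\beta'$ smooth. By Lemma~\ref{lem:cancel}, the region where $x_3$ is at distance at least $\delta$ from the nuclei and from $x_4,\dots,x_N$ contributes $O(\epsilon^{-2}(\epsilon/\delta)^M)=O(\epsilon^8)$.

In the remaining region we are within $O(\delta)$ of a double collision. Lemma~\ref{lem:double} applies there with $r=a/\sqrt2$, because the potential is invariant under $\tau$. As a function of $a$, the term $\Phi'$ belongs to $C^\infty+|a|C^\infty$, uniformly in the other variables. It therefore contributes $O(\epsilon^{M-2})$. The integral of $|f_2|$ over a ball of radius $\delta$ is $O(\delta^{3/2})$. Hence the remainder contributes
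\[
O\bigl(\epsilon^{-2}\delta^{d+19/4+3/2}\bigr)=o(\epsilon^{d+4}).
\]

\emph{Step 3: The left-hand side.} By Lemma~\ref{lem:cancel}, the region $|b|>\delta$ contributes $O(\delta^{-1}(\epsilon/\delta)^M)=O(\epsilon^9)$. For $|b|\le\delta$, we insert \eqref{eq:second} and expand its coefficients, as well as $f_1$ and $m$, in $(a,b)$ at fixed $(y,z)$. Then $\sum_{\sigma_3}f_1\Phi$ again has the form \eqref{eq:second}, with leading polynomial
\[
P_*=\sum_{\sigma_3}\overline{f(y,\sigma_3)}\,P_{\sigma_3}.
\]
Similarly, $m\Phi$ is a sum of terms as in Lemma~\ref{lem:Lambda}(iii), plus $\cO(d+\frac74)$. The two remainders contribute $O(\delta^{d+19/4})=o(\epsilon^{d+4})$.

In the explicit terms we rescale $(a,b)$ by $\epsilon$. By tameness, we may extend the integration from $|b|\le\delta/\epsilon$ to $\R^3$ at a cost $O(\epsilon^9)$. A homogeneous term $u$ of degree $k$ then gives $\epsilon^{k+3}\int\beta\,\Lambda(u)$. The terms are as follows.
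\begin{itemize}
\item Those from $m\Phi$, and the polynomials times $W_3$, vanish by Lemma~\ref{lem:Lambda}(iii). This includes the multiple of $\log\epsilon$ that comes from rescaling $\psi_2$.
\item The terms $r_{ij}Q_{ij}W_3$ vanish by Lemma~\ref{lem:Lambda}(ii).
\item The term $\psi_1[P_*]W_3$ gives $\alpha\epsilon^{d+3}$, for some $\alpha$ independent of $\epsilon$.
\item By Lemma~\ref{lem:Lambda}(i), $\Lambda(\psi_2[P_*]W_3)=2\Lambda(\psi_2[P_*]/r_{13})$.
\end{itemize}
Let $c_*(y,z)$ be the coefficient of $P_*$ in \eqref{eq:P}. By Lemma~\ref{lem:constant}, the identity \eqref{eq:identity} becomes
\[
\alpha\epsilon^{d+3}+2\lambda^3\Gamma_d\,\epsilon^{d+4}\int\beta\;e\cdot c_*\dd y\dd z=o(\epsilon^{d+4}).
\]
Both coefficients must vanish. As $\beta$ and $e$ are arbitrary, $c_*=0$ near $(y_0,z_0)$.

\emph{Step 4: Conclusion.} For bosons, $c_*=2\bar f\,\cC_\Psi$, so $f=0$ near $y_0$.

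For electrons, let $\varepsilon_{\sigma\sigma'}$ be the antisymmetric symbol with $\varepsilon_{\up\dn}=1$. By antisymmetry, at the triple collision,
\[
\nabla_3\Psi=\varepsilon_{\sigma_1\sigma_2}\cC^{\sigma_3}_\Psi,\qquad\nabla_1\Psi=\varepsilon_{\sigma_2\sigma_3}\cC^{\sigma_1}_\Psi,\qquad\nabla_2\Psi=\varepsilon_{\sigma_3\sigma_1}\cC^{\sigma_2}_\Psi .
\]
The coefficient of $P_{\sigma_3}$ is $\nabla_1\Psi-\nabla_2\Psi$. With $\omega_\sigma=\sum_{\sigma'}\varepsilon_{\sigma\sigma'}\overline{f(y,\sigma')}$, we obtain
\[
0=c_*=\omega_{\sigma_2}\cC_\Psi^{\sigma_1}+\omega_{\sigma_1}\cC_\Psi^{\sigma_2}\qquad\text{for all }\sigma_1,\sigma_2 .
\]
Choose $\sigma_1$ with $\cC_\Psi^{\sigma_1}\ne0$. Taking $\sigma_2=\sigma_1$ gives $\omega_{\sigma_1}=0$, and the other value of $\sigma_2$ then gives $\omega=0$. So again $f=0$ near $y_0$.

Finally, $\cC_\Psi$ is real-analytic and not identically zero on the connected set $\Omega$. Hence for almost every $y_0$ there is $z_0$ with $\cC_\Psi(y_0,z_0)\ne0$. It follows that $f=0$ almost everywhere.
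\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
The functions with $\Psi(Ox_1,Ox_2,Ox_3)=(\det O)\Psi(x_1,x_2,x_3)$ for all $O\in O(3)$ form a reducing subspace. It contains $\det(x_1,x_2,x_3)$ times functions of the radii and spins. So it is non-trivial for bosons and for electrons of spin $1/2$. As the resolvent is compact, it contains bound states. For radial $f$, the function $\int\bar f\,\Psi\dd\bx_3$ of $(x_1,x_2)$ obeys the same transformation rule. Taking for $O$ a reflection that fixes $x_1$ and $x_2$ shows that it vanishes.
\end{proof}

\section{Non-vanishing of the contact}\label{sec:contact}

\subsection{Ground states}

\begin{proof}[Proof of Theorem~\ref{thm:bosons}]
The bosonic ground state can be chosen non-negative. It is then strictly positive by the Harnack inequality for Kato class potentials \cite{Sim82}. So $\cC_\Psi>0$, and Theorem~\ref{thm:main} applies.
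\end{proof}

For electrons we start from $\lambda=0$. Let $\varphi$ be a real eigenfunction of $h$, and let $g$ be a finite combination of spin-orbitals that are eigenfunctions of $h$. Expanding the determinant shows that the contact of $\varphi\up\wedge\varphi\dn\wedge g$ is a non-zero multiple of
\begin{equation}\label{eq:closed}
\varphi\,(\varphi\nabla g_\sigma-g_\sigma\nabla\varphi).
\end{equation}
By analyticity, this vanishes identically only if each $g_\sigma$ is a multiple of $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The lowest eigenvalue of $h$ is simple. Let $\varphi$ be its eigenfunction. Every ground state of $H_N(v,0)$ has the form $\varphi\up\wedge\varphi\dn\wedge\Xi$, where $\Xi$ is built from finitely many eigenfunctions orthogonal to $\varphi$. Integrating the last $N-3$ variables against a suitable determinant of these gives $\varphi\up\wedge\varphi\dn\wedge g$ with $g\neq0$ and $g_\sigma\perp\varphi$. By \eqref{eq:closed}, every ground state of $H_N(v,0)$ has non-zero contact.

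Suppose there were $\lambda_n\to0$ and ground states $\Psi_n$ of $H_N(v,\lambda_n)$ with zero contact. By perturbation theory, a subsequence converges in $L^2$ to a ground state of $H_N(v,0)$. Its contact is zero by Lemma~\ref{lem:analytic}, which is a contradiction. Theorem~\ref{thm:main} now gives the first claim.

For the second, note that a dilation transforms $H_N(-Z/|x|,1)$ into $Z^2H_N(-1/|x|,1/Z)$ and preserves the occupation numbers.
\end{proof}

\subsection{Generic traps}

\begin{lemma}[Contact of non-interacting states]\label{lem:free}
Let $v$ be a non-resonant trap. Then every electronic eigenfunction of $H_N(v,0)$ with zero contact has maximal spin.
\end{lemma}

\begin{proof}
By non-resonance, the eigenfunction is a combination of determinants with the same spatial orbitals. We integrate the last $N-3$ variables against an arbitrary determinant of eigenfunctions. This gives a three-electron state with fixed spatial orbitals and zero contact. It suffices to show that each such state is symmetric in spin. If an orbital is repeated, the state is zero by \eqref{eq:closed}.

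Otherwise, it is the antisymmetrization of $\varphi_1(x_1)\varphi_2(x_2)\varphi_3(x_3)\chi(\sigma_1,\sigma_2,\sigma_3)$, where the $\varphi_j$ are real eigenfunctions with distinct eigenvalues $\varepsilon_j$. Set $A_j=\nabla\varphi_j/\varphi_j$. The contact is a non-zero multiple of $\varphi_1\varphi_2\varphi_3\sum_j\alpha_jA_j$, where
\[
\alpha_1=\chi(\sigma\up\dn)-\chi(\sigma\dn\up),\quad\alpha_2=\chi(\dn\sigma\up)-\chi(\up\sigma\dn),\quad\alpha_3=\chi(\up\dn\sigma)-\chi(\dn\up\sigma).
\]
These numbers sum to zero, and they all vanish for both $\sigma$ only if $\chi$ is symmetric. So we must exclude a non-trivial relation $\sum_j\alpha_jA_j=0$ with $\sum_j\alpha_j=0$, which we may take to be real.

If one $\alpha_j$ were zero, two orbitals would be proportional. Hence none is. The equations $\operatorname{div}A_j+|A_j|^2=v-\varepsilon_j$ give
\[
-\sum_j\alpha_j\varepsilon_j=\sum_j\alpha_j|A_j|^2=\frac{\alpha_1\alpha_2}{\alpha_1+\alpha_2}\,|A_1-A_2|^2 .
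\]
Thus $J=\varphi_1\nabla\varphi_2-\varphi_2\nabla\varphi_1$ satisfies $|J|\le C|\varphi_1\varphi_2|$. Test the equation $\operatorname{div}J=(\varepsilon_1-\varepsilon_2)\varphi_1\varphi_2$ against $\max\{-1,\min\{1,\varphi_1\varphi_2/t\}\}$ and let $t\downarrow0$. We find
\[
|\varepsilon_1-\varepsilon_2|\int|\varphi_1\varphi_2|\le C\lim_{t\downarrow0}\int_{0<|\varphi_1\varphi_2|<t}|\nabla(\varphi_1\varphi_2)|=0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(i) States of maximal spin form a reducing subspace, and their contact is zero. So we may work in the orthogonal complement. There, $H_N(v,\lambda)$ has an orthonormal eigenbasis that is analytic in $\lambda\in\R$ \cite[Chapter VII]{Kat95}. Outside a countable set of $\lambda$, distinct eigenvalue functions take distinct values.

Let $\Psi_1,\dots,\Psi_m$ be the branches that belong to one eigenvalue function. At $\lambda=0$, their contacts are linearly independent by Lemma~\ref{lem:free}. So some $m\times m$ determinant of point values of the contacts is non-zero at $\lambda=0$. By Lemma~\ref{lem:analytic}, it is non-zero outside a discrete set. Removing these countably many sets and $\lambda=0$, we conclude by Theorem~\ref{thm:main}.

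(ii) Let $\varepsilon_k(u)$ be the ordered eigenvalues of $h+u$, and fix $q\in\mathbb Z^K\setminus\{0\}$. By Baire's theorem, it suffices to show that the closed set $\{u\in\cU:\sum_kq_k\varepsilon_k(u)=0\}$ has no interior point. Suppose that it has one, which we may take to be $u=0$. Adding zeros to $q$, we may assume that $\varepsilon_K(0)<\varepsilon_{K+1}(0)$. Then
\[
F(u)=\prod_{\pi\in S_K}\sum_{k=1}^Kq_k\,\varepsilon_{\pi(k)}(u)
\]
is a symmetric polynomial in an isolated group of eigenvalues. It is therefore analytic on a ball $B$ around zero in the real space $L^2+L^\infty$. By analyticity along rays, $F=0$ on $B\cap\cU$.

For $u\in B$, we have $e^{t\Delta}u\in B\cap\cU$. Since the resolvent of $h$ is compact, $h+e^{t\Delta}u$ converges to $h+u$ in the norm resolvent sense as $t\downarrow0$. Hence $F=0$ on $B$.

By a theorem of Mason and Sigalotti \cite{MS10}, a locally bounded potential that tends to $+\infty$ has bounded perturbations with rationally independent eigenvalues. Let $v_*$ be such a perturbation of $v_0$, so that $v_*-v\in L^2+L^\infty$. Label the eigenvalues analytically along the segment from $v$ to $v_*$. One factor of $F$ then vanishes on the whole segment, which contradicts the choice of $v_*$.
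\end{proof}

\section{Absence of full orbitals}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The operator $\gamma_\Psi$ is compact and bounded by one. Suppose that $\gamma_\Psi f=f$ with $\|f\|=1$. Then $f$ is continuous. By the canonical anticommutation relations, $f\wedge\Psi=0$, that is,
\begin{equation}\label{eq:wedge}
\sum_{j=0}^N(-1)^jf(\bx_j)\Psi(\widehat{\bx}_j)=0,
\end{equation}
where $\widehat\bx_j$ is the list $\bx_0,\dots,\bx_N$ without $\bx_j$. Solving for $f(\bx_0)$ at a generic configuration of the other variables shows that $f$ is real-analytic away from the nuclei.

Apply $H_{N+1}(v,\lambda)-E$ to \eqref{eq:wedge} away from collisions. This gives
\[
\sum_{j=0}^N(-1)^j\Bigl((hf)(\bx_j)+f(\bx_j)\sum_{k\ne j}\frac\lambda{r_{jk}}\Bigr)\Psi(\widehat\bx_j)=0 .
\]
Fix a generic $w=(\bx_2,\dots,\bx_N)$ and let $x_0\to x_1$. All terms extend continuously to $x_0=x_1$, except possibly
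\[
\lambda\,\frac{f(\bx_0)\Psi(\bx_1,w)-f(\bx_1)\Psi(\bx_0,w)}{|x_0-x_1|}.
\]
So this term extends continuously as well. Its numerator is smooth, and must therefore vanish on the diagonal together with its gradient in $x_0$, for all spins.

On a ball where some spin component of $f$ is non-zero, these conditions say that $\Psi(\cdot,w)=c(w)f$. By analyticity, the same holds everywhere. Then $\gamma_\Psi$ has rank one and trace $N\ge2$, which contradicts $\gamma_\Psi\le1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that, for three or more Coulomb particles, a single non-zero value of the three-particle contact forces every natural orbital to be occupied. We verified this condition for bosonic ground states, highly charged ions and generic trapped electrons, and we excluded full orbitals in general. The following questions remain open.
\begin{enumerate}
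\item (A prescribed atom or molecule) The threshold $Z_0(N)$ in Theorem~\ref{thm:weak} is not explicit. For a given neutral system, Theorem~\ref{thm:main} reduces the problem to showing that one number is non-zero. We have no general argument for this.
\item (Two electrons) The argument of Lemma~\ref{lem:reg} still shows that an empty orbital is smooth where the wave-function does not vanish at the pair collision. However, there is no third particle to produce the logarithm.
\item (Maximal spin) For these states the contact is zero. The natural question concerns the spin-summed density matrix, and it would require the analogue of Lemma~\ref{lem:constant} for quadratic $P$.
\item (Pointwise positivity) Injectivity of $\gamma_\Psi$ does not prevent the density from vanishing at a point. Strict positivity of ground-state densities is proved in one dimension in \cite{Cor25}. For three-dimensional Coulomb systems it is listed as open in \cite{LLO26}.
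\end{enumerate}

\end{document}
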